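\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\dd}{{\rm d}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\R}{\mathbb{R}}

\title{Bombelli's conjecture and spacetime geometry from random orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Points scattered at random in a spacetime of finite volume inherit a partial order. Bombelli conjectured that the probabilities of the resulting finite posets determine a distinguishing spacetime up to isometry. This is known under causal continuity together with a completeness condition on the order. We settle the general problem. First, two future or past distinguishing spacetimes give the same probabilities if and only if, after closed sets of measure zero are removed, they are related by an isometry which respects their chronological relations. Second, among the strongly causal spacetimes with given probabilities there is a largest one, unique up to isometry, which contains all the others. In particular, the conjecture is true for inextendible strongly causal spacetimes. Finally, in every dimension $n\ge 3$ we construct two inextendible distinguishing spacetimes which give the same probabilities and are not even conformally diffeomorphic. The starting point is that reflectivity holds almost everywhere, which lets us recover the manifold topology, and then the Lorentzian distance, from order and number.
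\end{abstract}

\section{Introduction}

The causal set approach to quantum gravity rests on the expectation that the geometry of spacetime is encoded in the order and the number of its events \cite{blms,surya}. In the continuum this is supported by the theorems of Hawking, King and McCarthy \cite{hkm} and Malament \cite{malament}: the order fixes the conformal class, and the volume then fixes the metric. However, these theorems start from a bijection between the events of two spacetimes, and discrete data provide no such map.

Bombelli \cite{bombelli} proposed a formulation which uses discrete data only. Let $(M,g)$ be a chronological spacetime of finite volume. Take a Poisson process on $M$ whose intensity is the volume measure, and order its points by the chronological relation. Let $P_M(C)$ be the probability that the result is isomorphic to the finite poset $C$. We say that $M$ and $M'$ have the {\em same statistics} if $P_M=P_{M'}$. In the form recorded by Braun and S\"amann \cite{braunsamann}, {\em Bombelli's conjecture} reads:
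\begin{quote}
Two distinguishing spacetimes of finite volume which have the same statistics are isometric.
\end{quote}

Some proviso is evidently needed, since deleting a point does not affect the statistics. There are two natural ways to supply it. One can disregard sets of measure zero, or one can restrict attention to inextendible spacetimes, as is customary in relativity. The purpose of this work is to decide both versions. The first is true, under a weaker causality assumption than conjectured.

\begin{theorem}\label{t1}
Let $(M,g)$ and $(M',g')$ be spacetimes of finite volume, each of them future or past distinguishing. They have the same statistics if and only if there are open sets $U\subset M$, $U'\subset M'$, with complements of measure zero, and a smooth isometry $F:U\to U'$ such that for all $x,y\in U$
\[
x\ll y \ \text{ in } M\quad\Longleftrightarrow\quad F(x)\ll F(y) \ \text{ in } M'.
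\]
In particular, $M$ and $M'$ have the same dimension.
\end{theorem}

The answer to the second version depends on the level of the causal ladder. Let us call a spacetime $\hat M$ a {\em thin extension} of $M$ if $M$ is an open subset of $\hat M$ with the induced metric and time orientation, $\hat M\setminus M$ has measure zero, and the chronological relation of $M$ is the restriction of that of $\hat M$. A thin extension has the same statistics as $M$.

\begin{theorem}\label{t2}
Every strongly causal spacetime $M$ of finite volume has a strongly causal thin extension $M_{\max}$ which admits no further strongly causal thin extension. It is unique up to isometry. Two strongly causal spacetimes $M,M'$ of finite volume have the same statistics if and only if $M_{\max}$ and $M'_{\max}$ are isometric. In particular, two inextendible strongly causal spacetimes of finite volume with the same statistics are isometric.
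\end{theorem}

Here strong causality cannot be replaced by the causality condition of the conjecture.

\begin{theorem}\label{t3}
For every $n\ge3$ there are two inextendible, future and past distinguishing, $n$-dimensional spacetimes of finite volume which have the same statistics and are not conformally diffeomorphic.
\end{theorem}

Our approach comes from the work of Bykov and Minguzzi \cite{bm} on the Lorentzian distance. They observe that when strong causality is not assumed the manifold topology must itself be recovered from the two-point data, and that reflectivity is the property which permits this. They also show that the distance functions from nearby events provide the smooth structure and the metric. In our problem reflectivity is not available and can really fail, but it turns out to hold at almost every event. This is enough to carry out their program locally, and it leads to Theorem \ref{t1}.

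The main difficulty lies in the remaining set of measure zero. Two spacetimes might fill it in incompatible ways, so that their union along $F$ is not Hausdorff. Moreover, since the Lorentz group is not compact, $\dd F$ might blow up as this set is approached. We shall see that strong causality excludes both phenomena, while distinction does not exclude the first.

The paper is organized as follows. Subsection \ref{s11} reviews what was known. In Section \ref{s2} we prove that strong causality holds almost everywhere. In Section \ref{s3} we recover the Lorentzian distance and prove Theorem \ref{t1}. Sections \ref{s4} and \ref{s5} contain the proofs of Theorems \ref{t2} and \ref{t3}.

Let us fix the terminology. A spacetime is a connected, Hausdorff, second countable, time-oriented smooth Lorentzian manifold of dimension $n\ge2$ and signature $(-,+,\dots,+)$. It is {\em inextendible} if it is not isometric to a proper open subset of a connected Lorentzian manifold. Isometries are understood to preserve the time orientation. We write $\ll$ and $\le$ for the chronological and causal relations, and $d$ for the Lorentzian distance. A {\em diamond} is a non-empty set $I(p,q)=I^+(p)\cap I^-(q)$, and $p,q$ are its {\em tips}. Diamonds are open, connected and causally convex. The spacetime is {\em past distinguishing} if $I^-(p)=I^-(q)$ implies $p=q$, and dually for the future. Either property implies causality. {\em Convex} means convex normal. A prime always refers to the second spacetime, never to a derivative. For standard causality theory see \cite{minguzzi,oneill}.

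\subsection{Available reconstruction theorems}\label{s11}

The results closest to ours are the following.
\begin{itemize}
\item[(a)] Braun and S\"amann \cite{braunsamann} proved a Lorentzian version of Gromov's reconstruction theorem. Its data are the Lorentzian distances between the random points, and not just their order.
\item[(b)] Braun \cite{braun} proved Bombelli's conjecture for spacetimes of equal dimension $n\ge 3$ which are causally continuous and {\em future chronocomplete}. The last condition means that every sequence $x_1\ll x_2\ll\cdots$ with a chronological upper bound converges. Both hypotheses hold under global hyperbolicity. He left the general case open.
\end{itemize}
The hypotheses in (b) serve to extend an order isomorphism from a dense set to the whole spacetime. In general no such extension exists. Corollary \ref{cor} below contains (b), with causal continuity weakened to strong causality and with no assumption on the dimensions.

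For abstract measured posets, Janson \cite{janson} characterized equality of statistics through measure preserving maps. That theory gives no information on continuity. The problem of obtaining an approximate isometry from one causal set of finite density, for which see \cite{muller,madsen}, is of a different nature and is not considered here.

\section{Distinction implies strong causality almost everywhere}\label{s2}

Throughout this section $M$ is future or past distinguishing and has finite volume.

\begin{definition}
An event $x$ is {\em regular} if strong causality holds at $x$, that is, if every neighborhood of $x$ contains a diamond which contains $x$. A diamond is {\em small} if its closure is a compact subset of a convex open set.
\end{definition}

Every regular event lies in a small diamond, and a diamond contained in a small one is small.

Let $D$ be a small diamond and let $N\supset\bar D$ be convex. Causal curves between events of $D$ stay in $D$. Hence on $D$ the relations $\ll$, $\le$ and the function $d$ are the same whether computed in $M$, in $N$ or in $D$. By the standard properties of convex sets \cite[Chaps.\ 5, 14]{oneill}, the relation $\le$ is closed on $D$, and for $x\ll y$ in $D$ the distance $d(x,y)$ is the length of a timelike geodesic in $D$. The sets $J^+(x)\cap J^-(y)$, $x,y\in D$, are closed in $\bar D$, hence compact. Thus $D$ is globally hyperbolic, and diamonds form a basis of its topology.

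\begin{proposition}\label{ae}
Almost every event of $M$ is regular.
\end{proposition}

The link between reflectivity and the continuity of volume functions is due to Hawking and Sachs \cite{hawkingsachs}. We use it at one event at a time.

\begin{proof}
By time duality we can suppose that $M$ is past distinguishing. Let $\phi_t$ be the flow of a complete future-directed timelike vector field. The function $\nu(x)=\vol I^-(x)$ is finite, lower semi-continuous, and non-decreasing along the flow. Let $Z$ be the Borel set of those $x$ for which $\nu(\phi_tx)$ does not tend to $\nu(x)$ as $t\to0^+$. It meets each flow line in a countable set, so it has measure zero by Fubini's theorem.

Let $x\notin Z$. We claim the following form of past reflectivity at $x$:
\begin{equation}\label{refl}
I^-(y)\subset I^-(\phi_tx)\ \text{ for all } t>0\quad\Longrightarrow\quad I^-(y)\subset I^-(x).
\end{equation}
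Indeed, the volume of $I^-(y)\setminus I^-(x)$ is at most $\nu(\phi_tx)-\nu(x)$ for every $t>0$, hence zero. If $w\ll y$, the open set $I(w,y)$ must then meet $I^-(x)$, and so $w\ll x$.

Suppose that $x$ is not regular. Then $x$ has a compact neighborhood $K$, inside a convex set, such that for every $j$ some timelike curve from $\phi_{-1/j}x$ to $\phi_{1/j}x$ leaves $K$. For large $j$ let $y_j$ be its first point on $\partial K$. A subsequence converges to some $y\in\partial K$, and $x\le y$ because the causal relation of a convex set is closed. Thus $I^-(x)\subset I^-(y)$. If $w\ll y$, then $w\ll y_j\ll\phi_{1/j}x$ for infinitely many $j$. By (\ref{refl}) we get $I^-(y)=I^-(x)$. As $y\ne x$, this contradicts past distinction.
\end{proof}

\section{Lorentzian distance from order and number}\label{s3}

In this section $M$ and $M'$ are future or past distinguishing, have finite volume, and have the same statistics. Probability enters only through the next lemma. Its proof is Vershik's argument for Gromov's reconstruction theorem \cite{gromov}, which is also used in \cite{braunsamann,braun}.

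\begin{lemma}\label{sample}
The total volumes agree. There are countable dense sets $S\subset M$, $S'\subset M'$ and a bijection $S\to S'$, $s\mapsto s'$, such that $a\ll b\Leftrightarrow a'\ll b'$, and such that for finitely many $a_i,b_i\in S$
\begin{equation}\label{unions}
\vol\bigcup_i I(a_i,b_i)=\vol\bigcup_i I(a_i',b_i').
\end{equation}
\end{lemma}

\begin{proof}
The probability of the empty poset is $e^{-\vol M}$, so the volumes agree. Conditioned on having $k$ points, the Poisson process consists of $k$ independent points with law $\mu=\vol/\vol M$. The law of their order matrix is invariant under relabelling, so it is determined by $P_M$. Therefore, for an infinite independent sequence $(x_i)$, the law of the matrix $(1_{x_i\ll x_j})_{i,j\in\mathbb N}$ is the same for $M$ and $M'$.

Almost every sequence consists of distinct points and is dense. By the strong law of large numbers it also has the following property: for every finite union $A$ of diamonds with tips in the sequence, the set $\{k:x_k\in A\}$ has density $\mu(A)$. By Lusin's theorem there is a compact set of such sequences, of probability greater than $1/2$, on which the order matrix depends continuously on the sequence. The corresponding compact set of matrices has probability greater than $1/2$. It must intersect the analogous set for $M'$. So we find two such sequences $(x_i)$, $(x'_i)$ with the same matrix. The sets $\{k:x_k\in A\}$ depend only on that matrix, and (\ref{unions}) follows.
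\end{proof}

We fix $S$ and $S'$. An {\em $S$-diamond} is a diamond $D=I(a,b)$ with $a,b\in S$. We call $D$ and $D'=I(a',b')$ {\em partners}. The next lemma is a local version of the extension results of Martin and Panangaden \cite{martin} and Braun \cite{braun}.

\begin{lemma}\label{extend}
If the partners $D$ and $D'$ are both small, then the map $s\mapsto s'$ on $S\cap D$ extends to a homeomorphism $F:D\to D'$ such that $x\ll y\Leftrightarrow Fx\ll Fy$ and $\vol I(x,y)=\vol I(Fx,Fy)$.
\end{lemma}

\begin{proof}
Given $x\in D$, choose sequences in $S\cap D$ which converge to $x$ and satisfy
\[
a_j\ll a_{j+1}\ll x\ll b_{j+1}\ll b_j .
\]
The points $a'_j,b'_j$ lie in the compact set $J^+(a_1')\cap J^-(b_1')\subset D'$. As $\le$ is closed and antisymmetric on $D'$, these monotone sequences converge, to points $x_-\le x_+$ respectively.

Suppose that $x_-\neq x_+$. Then $x_-\notin J^+(x_+)$, so the open set $D'\cap I^+(x_-)\setminus J^+(x_+)$ is non-empty and contains two points $w'\ll z'$ of $S'$. We have $a'_j\ll w'$, hence $a_j\ll w$, for all $j$. Thus $x\le w\ll z$, so $b_j\ll z$ for some $j$. This gives $x_+\le b'_j\ll z'$, a contradiction.

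Let $Fx=x_-=x_+$. For $s\in S\cap D$ we have $s\ll x$ if and only if $s\ll a_j$ for some $j$, and likewise in $D'$. With the dual statement, this gives
\begin{equation}\label{char}
s\ll x\Leftrightarrow s'\ll Fx,\qquad x\ll s\Leftrightarrow Fx\ll s' .
\end{equation}
Since $S'$ is dense and $D'$ is distinguishing, (\ref{char}) characterizes $Fx$. Hence $F$ is well defined, $Fs=s'$, and the same construction in the opposite direction gives its inverse. Now $x\ll y$ holds if and only if $x\ll s\ll y$ for some $s\in S$. So $F$ and $F^{-1}$ preserve $\ll$, hence diamonds, hence the topology. Finally, $I(x,y)$ is an increasing union of $S$-diamonds with tips in $D$, and $F$ maps them onto their partners. By (\ref{unions}) its volume is preserved.
\end{proof}

Let $c_n$ be the volume of a diamond of unit height in $n$-dimensional Minkowski spacetime. The following asymptotic formula goes back to Myrheim \cite{myrheim}, see also \cite{gibbons}. We give a proof because we need it with no restriction on how nearly lightlike the separation of the tips is.

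\begin{lemma}\label{volume}
Let $D$ be a small diamond. If $p\ll q$ both tend to $z\in D$, then
\[
\vol I(p,q)/d(p,q)^n\to c_n .
\]
\end{lemma}

\begin{proof}
Use normal coordinates centered at $p$, obtained from a smooth orthonormal frame near $z$, on a coordinate ball $B$ of fixed radius. Let $\eta$ and $|\cdot|$ be the Minkowski metric and the Euclidean norm in these coordinates. By strong causality, $I(p,q)$ shrinks to $z$, so it lies in $B$ and the volume density on it tends to $1$. Let
\[
\Gamma(x,q)=g_x(\exp_x^{-1}q,\exp_x^{-1}q),\qquad E(x,q)=\Gamma(x,q)-\eta(q-x,q-x).
\]
These functions are smooth, also in their dependence on $p$. Since $E(x,0)=0$ for all $x$, the Hessian of $E$ in $x$ is $O(|q|)$. If $x$ lies on the line $\R q$, then $E(x,q)=0$, and by the Gauss lemma $\dd_x\Gamma=-2g_x(q-x,\cdot)=-2\eta(q-x,\cdot)$, that is, $\dd_xE=0$. Taylor's formula gives, with $C$ independent of $p$ and $q$,
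\[
|E(x,q)|\le C|q|\operatorname{dist}(x,\R q)^2\qquad(x\in B).
\]
Let $\ell=d(p,q)$, and write $x=tq+w$ with $\eta(q,w)=0$ and $\eta(w,w)=\rho^2$. Choose $c$ so that $w-cq$ has zero time component. Then $|w-cq|^2=\rho^2-c^2\ell^2$, so $\operatorname{dist}(x,\R q)\le\rho$. Therefore
\begin{equation}\label{gamma}
\big|\Gamma(x,q)+(1-t)^2\ell^2-\rho^2\big|\le C|q|\rho^2 .
\end{equation}
Consider the convex sets
\[
A_\pm=\{x:\ 0<t<1,\ \ \rho<t\ell,\ \ (1\mp C|q|)\rho^2<(1-t)^2\ell^2\}.
\]
On $I(p,q)$ we have $0\le\rho<t\ell$ and $\Gamma(x,q)<0$. By (\ref{gamma}), $t\ne1$ there, and so $t<1$ because $I(p,q)$ is connected and contains $q/2$. Thus $I(p,q)\subset A_+$. Conversely, $A_-$ is contained in the flat diamond with tips $0$ and $q$, hence in $B$, and $\Gamma(x,q)<0$ on it. Being connected and containing $q/2$, it lies in $I^-(q)$. Thus $A_-\subset I(p,q)$. By Lorentz invariance of Lebesgue measure, both $A_\pm$ have measure $c_n\ell^n(1+O(|q|))$.
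\end{proof}

We shall use the following result in the form given in \cite[Sec.\ 4]{bm}; see also \cite{hkm} and \cite[Thm.\ 4.17]{bee}: {\em a bijection between strongly causal smooth spacetimes which preserves the Lorentzian distance is a smooth isometry}. The reason is that the distances from $n$ suitable events form a chart, and in two corresponding charts of this kind the map is the identity.

\begin{proposition}\label{local}
The map $F:D\to D'$ of Lemma \ref{extend} is a smooth isometry.
\end{proposition}

\begin{proof}
As $F$ is a homeomorphism, the dimensions agree. Let $x\ll y$ in $D$, and divide the geodesic from $x$ to $y$ into $m$ pieces of equal length by points $x_0,\dots,x_m$. The geodesic and its image are compact, and $F$ preserves the volumes of diamonds. So Lemma \ref{volume}, applied in both $D$ and $D'$, shows that
\[
d'(Fx_{i-1},Fx_i)/d(x_{i-1},x_i)\to1\qquad(m\to\infty)
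\]
uniformly in $i$. Summing and using the reverse triangle inequality, we get $d'(Fx,Fy)\ge d(x,y)$. The same argument applies to $F^{-1}$. If $x\not\ll y$ both distances vanish. Hence $F$ preserves the distance, and the quoted result applies.
\end{proof}

Let $U$ be the union of the small $S$-diamonds whose partners are small, and let $U'$ be the union of these partners. The maps of Proposition \ref{local} agree on overlaps, since they agree on the dense set $S$. The same holds for their inverses. Together they define an isometry $F:U\to U'$.

\begin{proposition}\label{global}
The following statements hold, also with $M$ and $M'$ interchanged.
\begin{itemize}
\item[(i)] The equivalences (\ref{char}) hold for all $x\in U$ and $s\in S$. Consequently $F(D\cap U)=D'\cap U'$ for all partners $D,D'$, and $x\ll y\Leftrightarrow Fx\ll Fy$ for all $x,y\in U$.
\item[(ii)] If the partner of an $S$-diamond $D$ is small, then every regular event of $D$ belongs to $U$.
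\item[(iii)] $M\setminus U$ has measure zero.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $x\in D$, with $D$ and $D'$ small. We have $s\ll x$ if and only if $s\ll a\ll x$ for some $a\in S\cap D$, and likewise in $M'$. So the first equivalence follows from Lemmas \ref{sample} and \ref{extend}, and the second is dual. For the last assertion, insert a point of $S$ between $x$ and $y$.

(ii) A regular $x\in D$ lies in a small $S$-diamond with tips in $D$. Its partner is contained in $D'$, and so it is small.

(iii) By Proposition \ref{ae}, the small diamonds with tips in $S'$ cover almost all of $M'$. They form a countable family, so by (\ref{unions}) their partners cover almost all of $M$. Now apply (ii) and Proposition \ref{ae}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Necessity is Proposition \ref{global}. Conversely, if $F$ exists, the Poisson process on $M$ lies in $U$ almost surely, and $F$ carries it to the Poisson process on $M'$ preserving the order.
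\end{proof}

\section{Strongly causal spacetimes}\label{s4}

We keep the notation of Section \ref{s3} and assume that $M$ and $M'$ are strongly causal. Proposition \ref{global}(ii) then says that
\begin{equation}\label{partner}
\text{if $D'$ is small then } D\subset U,\qquad \text{if $D$ is small then } D'\subset U'.
\end{equation}

\subsection{The graph of the isometry is closed}

Let $G\subset M\times M'$ be the graph of $F$. If $(x,x')\in\bar G$, and either $x\in U$ or $x'\in U'$, then $(x,x')\in G$ by continuity. We say that two geodesics $\gamma:[0,1]\to M$ and $\gamma':[0,1]\to M'$ are {\em matched} if $\gamma(0)\in U$ and $\dd F$ sends the initial velocity of $\gamma$ to that of $\gamma'$. Since $F$ is an isometry, the set of $t$ such that $(\gamma,\gamma')([0,t])\subset G$ is open in $[0,1]$.

\begin{lemma}\label{timelike}
If $\gamma,\gamma'$ are matched and timelike, then $(\gamma,\gamma')([0,1])\subset G$.
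\end{lemma}

\begin{proof}
By time duality let them be future-directed. We can assume that the claim holds for $t<1$, and we have to prove it for $x=\gamma(1)$, $x'=\gamma'(1)$. An event precedes $x$ chronologically if and only if it so precedes some $\gamma(t)$, $t<1$. Thus Proposition \ref{global}(i) gives
\begin{equation}\label{pasts}
s\ll x\ \Leftrightarrow\ s'\ll x'\qquad(s\in S).
\end{equation}
Choose $a_j,b_j\in S$ converging to $x$, with $a_j\ll a_{j+1}\ll x\ll b_{j+1}\ll b_j$ and $I(a_1,b_1)$ small. For each $t<1$ we have $\gamma'(t)\ll a'_j\ll x'$ for large $j$. By strong causality $a_j'\to x'$.

If $x'$ is a cluster point of $(b'_j)$, then $I(a_j',b_j')$ is small for some $j$. By (\ref{partner}) we get $x\in I(a_j,b_j)\subset U$, and we are done.

Otherwise $x'$ has a compact neighborhood $K$, inside a convex set, which does not contain $b'_j$ for large $j$. Let $y_j$ be the first point on $\partial K$ of a timelike curve from $a'_j$ to $b'_j$, and let $y$ be a cluster point of $(y_j)$. Then $x'\le y$ and $y\neq x'$. We have $y\notin\overline{I^-(x')}$, for otherwise $I^-(y)=I^-(x')$. Also $a_1'\ll y$. Hence the open set
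\[
I(a_1',y)\setminus\overline{I^-(x')}
\]
is non-empty, and it contains two points $w'\ll z'$ of $S'$. For infinitely many $j$ we have $z'\ll y_j\ll b'_j$, hence $a_1\ll z\ll b_j$. The causal relation is closed on $I(a_1,b_1)$, so $z\le x$ and $w\ll x$. By (\ref{pasts}) we get $w'\ll x'$, which contradicts the choice of $w'$.
\end{proof}

\begin{lemma}\label{bounded}
Let $u_k\in U$ and $(u_k,Fu_k)\to(x,x')$. If $\dd F_{u_k}$ is bounded in charts at $x$ and $x'$, then $(x,x')\in G$. Consequently, the conclusion of Lemma \ref{timelike} holds for all matched geodesics.
\end{lemma}

\begin{proof}
Passing to a subsequence, $\dd F_{u_k}$ converges to a linear isometry $L:T_xM\to T_{x'}M'$ which preserves the time orientation. Let $D\ni x$ be a small $S$-diamond. Take a future-directed timelike $T\in T_xM$ so short that $\exp_x(\pm T)\in D$ and that $\exp_{x'}(\pm LT)$ are defined. Let $T_k\in T_{u_k}M$ converge to $T$, and put $p_k^\pm=\exp_{u_k}(\pm T_k)$. By Lemma \ref{timelike}, for large $k$ we have $p_k^\pm\in D\cap U$, and
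\[
Fp_k^\pm=\exp_{Fu_k}(\pm\dd F\,T_k)\to\exp_{x'}(\pm LT).
\]
So $Fp_k^-\ll x'\ll Fp_k^+$ for large $k$. Both $Fp_k^\pm$ belong to $D'$, hence so does $x'$. By (\ref{partner}), $x'\in U'$.

For the last statement, suppose that matched geodesics satisfy $(\gamma,\gamma')(t)\in G$ for $t<1$. Then $\dd F$ intertwines the parallel transports along them, so it stays bounded as $t\to1$, and the first part applies.
\end{proof}

\begin{proposition}\label{closed}
$G$ is closed in $M\times M'$.
\end{proposition}

We have to exclude that $\dd F$ is an ever larger boost. Controlling a boost by parallel transport along causal curves is an idea used by Sbierski \cite{sbierski} for the uniqueness of extensions. Here no such curve is given, and we produce one from the fact that a boost is non-expanding on a lightlike hyperplane.

\begin{proof}
Let $u_k\in U$, $u_k\to x$ and $Fu_k\to x'$. Choose a small $S$-diamond $D\ni x$ and a small diamond $O\ni x'$, each with closure in a chart which has a coordinate with timelike gradient. Choose smooth orthonormal frames near $\bar D$ and $\bar O$, with future-directed first vectors $e_0$ and $e_0'$. We measure lengths with the Riemannian metrics for which these frames are orthonormal. Causal curves in $D$ or in $O$ then have uniformly bounded length.

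At a point $u\in D\cap U$ with $Fu\in O$, the differential of $F$ is represented by a Lorentz matrix $\Lambda(u)$. In terms of the connection forms of the two frames, $\dd\Lambda=\Lambda\omega-(F^*\omega')\Lambda$. By Gronwall's inequality, along any curve $c$ of such points the norm $\|\Lambda\|$ changes at most by the factor
\begin{equation}\label{gronwall}
\exp\big(C\operatorname{length}(c)+C\operatorname{length}(F\circ c)\big).
\end{equation}

Write $\Lambda(u_k)^{-1}=R_1BR_2$, where $R_1,R_2$ are spatial orthogonal matrices and $B$ is a boost in the first spatial direction. The boost does not expand one of its two lightlike eigenvectors, and it fixes the transverse directions. So there is a lightlike hyperplane $H_k\subset T_{Fu_k}M'$ such that
\[
|(\dd F_{u_k})^{-1}w|\le|w|\qquad(w\in H_k).
\]
Therefore there is $\delta>0$ with the following property for all large $k$. If $w\in H_k$ and $|w|\le\delta$, the geodesics with initial velocities $(\dd F_{u_k})^{-1}w$ and $w$ are defined on $[0,1]$, stay in $D$ and $O$ respectively, and have length at most $1$. They are matched, so by Lemma \ref{bounded} and Proposition \ref{global}(i) the hypersurface
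\[
\Sigma_k=\{\exp_{Fu_k}w:\ w\in H_k,\ |w|<\delta\}
\]
is contained in $D'\cap O$. By (\ref{gronwall}), $\|\Lambda(u_k)\|\le C_1\|\Lambda\|$ at every point of $F^{-1}(\Sigma_k)$, with $C_1$ independent of $k$.

Pass to a subsequence along which $H_k$ converges. Then $\Sigma_k$ converges smoothly to a hypersurface through $x'$ which is lightlike at $x'$, hence transverse to $e_0'$. So there is a neighborhood of $x'$ in $O$ each of whose points is joined to $\Sigma_k$, for all large $k$, by a possibly degenerate segment of an integral curve of $e_0'$. Fix $l$ such that $u_l\in D$ and $Fu_l$ lies in this neighborhood. The segment from $Fu_l$ to $\Sigma_k$ has both ends in the causally convex set $D'\cap O$, so it lies in that set. By (\ref{partner}) it lies in $U'$, and $F^{-1}$ maps it to a timelike curve in $D$. Both curves have bounded length, so (\ref{gronwall}) gives
\[
\|\Lambda(u_k)\|\le C_2\|\Lambda(u_l)\|\qquad\text{for all large }k .
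\]
By Lemma \ref{bounded}, $(x,x')\in G$.
\end{proof}

\subsection{Maximal thin extensions}

The rest of the argument follows the pattern of the construction of the maximal Cauchy development by Choquet-Bruhat and Geroch \cite{cbg}.

\begin{lemma}\label{thin}
Let $M_2$ be a thin extension of $M_1$. A relatively compact diamond of $M_1$ coincides with the diamond of $M_2$ which has the same tips. In particular, the regular events of $M_1$ are regular in $M_2$.
\end{lemma}

\begin{proof}
Let $D_1,D_2$ be the two diamonds. Then $D_1=D_2\cap M_1$ is dense in $D_2$. The closure of $D_1$ in $M_1$ is compact, hence closed in $M_2$, and so it contains $D_2$. Thus $D_2\subset M_1$.
\end{proof}

\begin{proposition}\label{common}
Two strongly causal spacetimes of finite volume with the same statistics have a common strongly causal thin extension.
\end{proposition}

\begin{proof}
Let $\hat M$ be obtained by gluing $M$ and $M'$ along $F$. It is Hausdorff by Proposition \ref{closed}. So it is a spacetime in which $M$ and $M'$ are open subsets of full measure, with intersection $U$. A timelike curve of $\hat M$ with both ends in $M$ can be divided into finitely many arcs which lie alternately in $M$ and $M'$, starting and ending in $M$. The division points belong to $U$, and on $U$ the chronological relations of $M$ and $M'$ agree. Hence the two ends are chronologically related in $M$. So $\hat M$ is a thin extension of $M$, and likewise of $M'$. It is strongly causal by Lemma \ref{thin}.
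\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Order the strongly causal thin extensions of $M$ by the existence of an isometric embedding which is the identity on $M$ and makes one a thin extension of the other. Such an embedding is unique, because $M$ is dense. The union of a chain is a connected Hausdorff manifold with a smooth Lorentzian metric, hence second countable \cite{geroch}. It is thus covered by countably many members of the chain, so $M$ has full measure in it. Every compact timelike arc lies in one member. Therefore the union is a thin extension of each member, and it is strongly causal by Lemma \ref{thin}. Zorn's lemma gives $M_{\max}$.

If $M$ and $M'$ have the same statistics, so do any two such maximal extensions $M_{\max}$ and $M'_{\max}$. By maximality, each of them coincides with the common extension of Proposition \ref{common}. Thus they are isometric, and the case $M'=M$ gives uniqueness. The converse holds because thin extensions do not change the statistics. If $M$ is inextendible, then $M=M_{\max}$.
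\end{proof}

\begin{corollary}\label{cor}
Let $M$ and $M'$ be strongly causal spacetimes of finite volume with the same statistics. If $M$ is inextendible, or globally hyperbolic, or future chronocomplete, then it is a thin extension of a spacetime isometric to $M'$. If $M'$ also has one of these three properties, then $M$ and $M'$ are isometric.
\end{corollary}

\begin{proof}
It suffices to show that $M=M_{\max}$ in the last two cases. Let $z\in M_{\max}$. Since $M$ is dense, there are $a_j,b\in M$ with $a_j\ll a_{j+1}\ll z\ll b$ and $a_j\to z$. If $M$ is globally hyperbolic, then $z\in I(a_1,b)\subset M$ by Lemma \ref{thin}. If $M$ is future chronocomplete, then $a_j$ converges in $M$, and again $z\in M$.
\end{proof}

\section{Failure of the conjecture under distinction}\label{s5}

We now prove Theorem \ref{t3}. The idea of regluing along a lightlike hypersurface without changing the order on its complement is in the spirit of Malament's example \cite{malament}, which is not distinguishing. We obtain distinction by cutting the hypersurface into infinitely many pieces and reversing their order.

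\subsection{The causal structure}

Give $\R^2$ the metric $-\dd u\,\dd v$, with $u$ and $v$ increasing to the future. Let $X_-=\{v<0\}$, $X_+=\{v>0\}$ and $\sigma_j=(j,j+1)\times\{0\}$ for $j\in\mathbb Z$. Attach a copy of every $\sigma_j$ to each half-plane. Let $X$ be the surface obtained by gluing the segment $\sigma_j$ of $X_-$ to the segment $\sigma_{-j}$ of $X_+$ through $u\mapsto u-2j$. The transition maps are translations in $u$. Hence the metric, the time orientation and the function $v$ are defined on the whole of $X$.

Let $Y=\R^{n-2}/\mathbb Z^{n-2}$ be the flat torus, and fix $\theta\in Y$, $\theta\ne0$. Let $M_0=X\times Y$. Let $M_1$ be obtained in the same way, except that over $\sigma_0$ the two sides are glued through $y\mapsto y+\theta$. For any smooth $\varphi:X\to\R$, both manifolds carry the metric
\begin{equation}\label{metric}
g=e^{2\varphi}(-\dd u\,\dd v+\dd y^2).
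\end{equation}
They have in common the open sets $W_\pm=X_\pm\times Y$, and the complement of $W_-\cup W_+$ is the hypersurface $\{v=0\}$.

\begin{proposition}\label{example}
The spacetimes $M_0$ and $M_1$ are future and past distinguishing, and they induce the same chronological relation on $W_-\cup W_+$. There is no conformal diffeomorphism between them, whether or not it preserves the time orientation.
\end{proposition}

\begin{proof}
In the flat spacetime $\R^2\times Y$, one event chronologically precedes another if and only if the increments satisfy $\Delta u>0$, $\Delta v>0$ and $\Delta u\,\Delta v>\operatorname{dist}_Y^2$. In $M_0$ and $M_1$ the function $v$ increases strictly along timelike curves. So on each of $W_-$, $W_+$ the chronological relation is the flat one, and no event of $W_+$ precedes an event of $W_-$. On the other hand, let $p\in W_-$ and $q\in W_+$. For large $j$ and any $y$, the flat relation gives $p\ll(j+\frac12,0,y)$ and $(-j+\frac12,0,y)\ll q$, and these two points are identified. Thus every event of $W_-$ precedes every event of $W_+$, in both spacetimes.

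The set $I^+(p)$ determines $v(p)$, which is the infimum of $v$ on it. If $v(p)\ge0$, then $I^+(p)$ is the flat future of $p$, regarded as a point of the closed upper half-space. If $v(p)<0$, then $I^+(p)\cap W_-$ is the flat future of $p$ in $W_-$. In either case $p$ is the point at which $u+v$ is least on the closure of that flat future. This proves future distinction, and past distinction is dual.

The events of $W_\pm$ are regular. If $v(p)=0$ and $a\ll p\ll b$, then $I(a,b)$ contains $I^+(a)\cap W_-$, on which $u$ is unbounded. So $I(a,b)$ is not relatively compact and $p$ is not regular. It follows that a conformal diffeomorphism must preserve $\{v=0\}$. For two events of this hypersurface, one chronological past contains the other if and only if their $y$-coordinates agree as seen from $W_-$. One chronological future contains the other if and only if their $y$-coordinates agree as seen from $W_+$. In $M_0$ these two conditions are equivalent. In $M_1$ they are not, as shown by an event over $\sigma_0$ and an event over $\sigma_1$.
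\end{proof}

\subsection{The conformal factor}

\begin{proposition}\label{factor}
The function $\varphi$ can be chosen so that $M_0$ and $M_1$ have finite volume and are inextendible.
\end{proposition}

\begin{proof}
The scalar curvature of (\ref{metric}) is the following function on $X$:
\[
R=4(n-1)e^{-2\varphi}\big(2\,\partial_u\partial_v\varphi+(n-2)\,\partial_u\varphi\,\partial_v\varphi\big).
\]
Use local coordinates $t=u+v$, $x=u-v$, translated so as to vanish at a given point. Around that point consider a compact coordinate box $Q=\{|t|,|x|\le6\delta\}$, the inner box $V=\{|t|,|x|<\delta\}$, and the two {\em walls} $\{t=\pm\tau,\ |x|\le5\delta\}$, where $2\delta<\tau<3\delta$. Every future inextendible timelike curve which meets $V$ meets the upper wall, and dually for the past. Choose a locally finite sequence of such boxes whose inner boxes cover $X$. All walls are tangent to $\ker\dd t$, so we can choose the numbers $\tau$ one after another in such a way that the walls are pairwise disjoint. Enumerate the walls as $w_1,w_2,\dots$, and give them a locally finite family of pairwise disjoint neighborhoods.

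Let $\varphi_0$ be any smooth function for which the volume is finite, and put
\[
\varphi=\varphi_0+\sum_iA_i\,(t-t_i)^2\chi_i .
\]
Here $t=t_i$ on $w_i$, and $\chi_i$ is a cutoff function which equals $1$ near $w_i$ and is supported in the chosen neighborhood. On $w_i$ the sum vanishes together with its differential, and it adds $2A_i$ to $\partial_u\partial_v\varphi$. We choose $A_i$ so large that $R\ge i$ on $w_i$. Then we choose the support of $\chi_i$ so thin that $|\varphi-\varphi_0|\le1$. The volume remains finite.

Let $\gamma$ be a future inextendible timelike curve in $M_0$ or $M_1$. Since $|\dd y|\le\dd t/2$ along it, its projection to $X$ is a future inextendible timelike curve. The projection eventually stays in $X_-$ or in $X_+$, where $u$ and $v$ increase. It cannot remain in a compact set, for then it would converge. So it meets infinitely many inner boxes, hence infinitely many walls, and $R$ is unbounded along $\gamma$. The same holds for past inextendible curves.

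Suppose that $M_i$ is a proper open subset of a connected Lorentzian manifold, and work in a convex neighborhood of a boundary point $z$. If $I^-(z)$ meets $M_i$, there is a timelike curve from $M_i$ to $z$. If not, take $w\ll z$. Then $w\notin M_i$, while $I^+(w)$ meets $M_i$, so there is a timelike curve from $M_i$ to $w$. In both cases we stop the curve when it first leaves $M_i$. This gives a timelike curve of $M_i$ which is inextendible in one direction and along which $R$ is bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Take $M_0$ and $M_1$ with the function $\varphi$ of Proposition \ref{factor}. By Proposition \ref{example}, the identity of $W_-\cup W_+$ satisfies the condition of Theorem \ref{t1}, so the statistics agree. The other assertions are contained in the two propositions.
\end{proof}

\section{Conclusions}

We have determined what the random orders of Bombelli's conjecture retain of a distinguishing spacetime of finite volume. They retain the dimension, the smooth structure, the metric and the chronological relation on an open set of full measure. No reflectivity or completeness assumption is needed for this, because the step from order to topology, which in \cite{bm} rests on reflectivity, can be taken at almost every event.

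What happens on the remaining set depends on the causality condition. Under strong causality that set can be filled in a unique maximal way, and so the statistics separate the inextendible spacetimes. Under distinction alone they do not. Strong causality is thus the appropriate hypothesis for the conjecture, although distinction suffices for Malament's theorem.

We have not treated two-dimensional versions of Theorem \ref{t3}, weak distinction in Theorem \ref{t1}, or metrics of low regularity. Our results are also not quantitative. They do show that any estimate at finite density which is meant to cover spacetimes that are not globally hyperbolic must be insensitive to thin extensions.

\end{document}
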